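\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf A Short Reduction for\\ the Ramsey Number $R(3,K_{10}-e)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goedgebeur and Radziszowski proved by computer that $R(3,K_{10}-e)=37$.
We replace the final stage of their computation by a one-page argument.
If some triangle-free graph on 37 vertices has no $K_{10}-e$ in its
complement, then some triangle-free graph on 28 vertices, with at most 94
edges and maximum degree at most 7, has no $K_9-e$ in its complement.
The upper bound therefore follows from a single entry of their tables,
$e(3,K_9-e,28)=95$.

We do not reprove that entry, so this note falls short of an independent
proof of their theorem. Using only values published in 1990, we show that
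such a 28-vertex graph needs at least 90 edges, and we reduce the remaining
cases to extending two known families of graphs on 20 and 21 vertices.
\end{abstract}

\section{Notation and Preliminaries}

We use the notation of \cite{GoRa2}, and write $J_k=K_k-e$. A
\emph{$(3,J_k)$-graph} is a triangle-free graph whose complement does not
contain $J_k$. Equivalently, it is a triangle-free graph in which every $k$
vertices span at least two edges. We call it a $(3,J_k;n)$-graph if it has
$n$ vertices, and a $(3,J_k;n,\le e)$-graph if it also has at most $e$ edges.
The least number of edges of a $(3,J_k;n)$-graph is $e(3,J_k,n)$, and
$R(3,J_k)$ is the least $n$ for which there is no such graph.

For a graph $G$, let $e(G)$ be its number of edges and $\Delta(G)$ its
maximum degree. For a vertex $v$, let $N(v)$ be its neighborhood, let $Z_G(v)$
be the sum of the degrees of its neighbors, and let $G_v$ be the graph left
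after deleting $v$ and $N(v)$. If $G$ is triangle-free, then $N(v)$ is
independent, and hence
\begin{equation}\label{eq:Z}
e(G_v)=e(G)-Z_G(v).
\end{equation}
For the same reason, a $(3,J_{k+1})$-graph $G$ has $\Delta(G)\le k$. Each of
its subgraphs $G_v$ is a $(3,J_k)$-graph, because adding $v$ to a set of
vertices of $G_v$ adds no edge.

A triangle-free graph is \emph{maximal} if every two nonadjacent vertices
have a common neighbor. Any $(3,J_k;n)$-graph can be turned into a maximal
one by adding edges.

Section~2 states the results and separates what we prove from what we quote.
Section~3 contains two lemmas, from which Section~4 derives the reduction.
Section~5 treats the 28-vertex problem that remains.

\section{Summary of Prior and New Results}

McKay, Piwakowski and Radziszowski \cite{MPR} showed that
$37\le R(3,J_{10})\le 38$. Goedgebeur and Radziszowski \cite{GoRa2} decided
between the two values in two stages. They first determined the numbers
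$e(3,J_9,n)$ and generated large families of $(3,J_9)$-graphs. These included
all such graphs on 28, 29 and 30 vertices, which took about 13 CPU years.
They then extended $(3,J_9)$-graphs to $(3,J_{10})$-graphs with a gluing
algorithm, and found none on 37 vertices. We know of no other proof.

We quote the following three results and no others.

\begin{thm}\label{thm:prior}
\leavevmode
\begin{itemize}
\item[\rm(a)] {\rm\cite{MPR}} There exists a $(3,J_{10};36)$-graph.
\item[\rm(b)] {\rm\cite{Ra1}} $e(3,J_8,20)=44$, $e(3,J_8,21)=51$ and
$e(3,J_8,22)=59$.
\item[\rm(c)] {\rm\cite[Table 2]{GoRa2}} $e(3,J_9,28)=95$.
\end{itemize}
\end{thm}

Call a graph \emph{residual} if it is a $(3,J_9;28,\le 94)$-graph with maximum
degree at most 7. Our main result uses no computation and no part of
Theorem~\ref{thm:prior}.

\begin{thm}\label{thm:main}
Every maximal $(3,J_{10};37)$-graph has a residual induced subgraph.
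\end{thm}

\begin{cor}[Goedgebeur and Radziszowski \cite{GoRa2}]\label{cor:37}
$R(3,J_{10})=37$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:prior}(a) gives the lower bound. If there were a
$(3,J_{10};37)$-graph, there would be a maximal one, and so a residual graph
by Theorem~\ref{thm:main}. This contradicts Theorem~\ref{thm:prior}(c).
\end{proof}

This derivation removes the whole second stage of \cite{GoRa2}. It also needs
no information about $(3,J_9)$-graphs of any order other than 28, not even the
value of $R(3,J_9)$. However, Theorem~\ref{thm:prior}(c) is a substantial
computer result from the very paper whose proof we are simplifying, and
\emph{we have not been able to dispense with it}. The next theorem is what we
can prove about residual graphs without it.

\begin{thm}\label{thm:residual}
Let $H$ be a residual graph. Then
\begin{itemize}
\item[\rm(a)] $e(H)\ge 90$, and
\item[\rm(b)] for some vertex $w$, the graph $H_w$ is a
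$(3,J_8;20,\le 46)$-graph or a $(3,J_8;21,\le 53)$-graph.
\end{itemize}
\end{thm}

The tools are not new. Lemma~\ref{lem:parity} below is the argument that
Angeltveit \cite[Section 2]{Ang} applied to triangle-free graphs on 41
vertices in proving $R(3,10)\le 41$. Earlier forms of it appear in
\cite[Section 5]{GoRa1}. Lemma~\ref{lem:degree} rests on the fact that a vertex
outside a large independent set must have several neighbors in it, as used in
\cite[Lemma 2.1]{BGSP} following \cite{BBH}. The proof of
Theorem~\ref{thm:residual} uses the counting method of Graver and Yackel
\cite{GY}, with thresholds as in \cite[Section 3]{GoRa1}. Our contribution is
the observation that the two lemmas together make the extension to 37 vertices
unnecessary.

\section{Two Lemmas}

\subsection*{Choosing a Vertex}

\begin{lem}\label{lem:parity}
Let $G$ be a triangle-free graph on $n$ vertices with $\Delta(G)\le k$, where
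$nk$ is odd. Then some vertex $v$ has degree $d\le k-1$ and satisfies
\[
e(G_v)\le \frac{nk-1}{2}-kd .
\]
\end{lem}

\begin{proof}
Give each vertex $x$ the weight $k-\deg(x)\ge0$, and let $s(x)$ be the total
weight of $N(x)$. The total weight of all vertices is $W=nk-2e(G)$, which is
odd and hence positive.

Take a vertex $x$ of positive weight. If $s(x)<W/2$, put $v=x$. Otherwise
$s(x)>W/2$, so $x$ has a neighbor $y$ of positive weight. The sets $N(x)$ and
$N(y)$ are disjoint, so $s(y)\le W-s(x)<W/2$, and we put $v=y$.

In both cases $v$ has degree $d\le k-1$ and $s(v)\le (W-1)/2$. Since
$Z_G(v)=kd-s(v)$, equation \eqref{eq:Z} gives
\[
e(G_v)=\frac{nk-W}{2}-kd+s(v)\le\frac{nk-1}{2}-kd .\qedhere
\]
\end{proof}

\subsection*{Degrees Outside a Neighborhood}

\begin{lem}\label{lem:degree}
If $G$ is a maximal $(3,J_{k+1})$-graph, then $\Delta(G_v)\le k-2$ for every
vertex $v$.
\end{lem}

\begin{proof}
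Let $w$ be a vertex of $G_v$, and let $\mu$ be the number of common neighbors
of $v$ and $w$. The degree of $w$ in $G_v$ is $\deg_G(w)-\mu$. By maximality
$\mu\ge1$, which suffices if $\deg_G(w)\le k-1$. If $\deg_G(w)=k$, then
$N(w)\cup\{v\}$ is a set of $k+1$ vertices spanning exactly $\mu$ edges, and so
$\mu\ge2$.
\end{proof}

\section{From 37 Vertices to 28}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a maximal $(3,J_{10};37)$-graph. Apply Lemma~\ref{lem:parity} with
$n=37$ and $k=9$. It gives a vertex $v$ of degree $d\le 8$ with
$e(G_v)\le166-9d$. The graph $G_v$ is a $(3,J_9;36-d)$-graph, and
$\Delta(G_v)\le7$ by Lemma~\ref{lem:degree}.

If $d=8$, then $G_v$ has 28 vertices and at most $166-72=94$ edges, so it is
residual.

If $d\le7$, then $G_v$ has an induced subgraph $F$ on 29 vertices, and
$e(F)\le\lfloor 29\cdot7/2\rfloor=101$. Delete from $F$ a vertex of maximum
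degree. If that degree is 7, at most 94 edges remain. If it is at most 6, at
most $28\cdot6/2=84$ edges remain. In either case the resulting graph is
residual.
\end{proof}

\section{The Remaining Problem on 28 Vertices}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
By Theorem~\ref{thm:prior}(b), a $(3,J_8;23)$-graph has at least 59 edges, and
hence a vertex of degree at least 6. Deleting that vertex still leaves at
least 59 edges. Thus every $(3,J_8)$-graph on 23 or more vertices has at least
65 edges.

For a vertex $w$ of $H$, put $f(w)=7-\deg(w)\ge0$. Then $H_w$ is a
$(3,J_8;20+f(w))$-graph, and
\[
W:=\sum_w f(w)=196-2e(H)\ge 8 .
\]
Sum \eqref{eq:Z} over the 28 vertices. Since $\sum_w Z_H(w)=\sum_w\deg(w)^2$
and $28\,e(H)=14\sum_w\deg(w)$, we get
\begin{equation}\label{eq:sum}
\sum_w e(H_w)=\sum_w\big(14\deg(w)-\deg(w)^2\big)=\sum_w\big(49-f(w)^2\big).
\end{equation}

Suppose that a number $c\le47$ satisfies $e(H_w)\ge c$ whenever $f(w)=0$, and
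$e(H_w)\ge c+7$ whenever $f(w)=1$. Then every vertex satisfies
\begin{equation}\label{eq:local}
e(H_w)\ge c+8f(w)-f(w)^2 .
\end{equation}
Indeed, for $f(w)\le 1$ this is the assumption. For $f(w)=2$ the right side is
$c+12\le59=e(3,J_8,22)$, and for $f(w)\ge3$ it is at most $c+16<65$.
Substituting \eqref{eq:local} into \eqref{eq:sum} yields
\begin{equation}\label{eq:W}
8W\le 28\,(49-c).
\end{equation}

By Theorem~\ref{thm:prior}(b) we may take $c=44$. Then \eqref{eq:W} gives
$W\le17$, so $e(H)\ge90$, which proves (a). If (b) were false, we could take
$c=47$. Then \eqref{eq:W} would give $W\le7$, contradicting $W\ge8$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:residual} leave one finite task for a proof
of $R(3,J_{10})\le37$ that avoids Theorem~\ref{thm:prior}(c). For each graph
$F$ counted in Table~\ref{tab:inputs}, add a vertex $w$ together with its
neighbors so that $H_w=F$, and verify that the resulting graph $H$ is never
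residual.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|r}
\hline
type of $H_w$ & $\deg(w)$ & number of graphs\\
\hline
$(3,J_8;20,\le46)$ & 7 & 318\,800\\
$(3,J_8;21,\le53)$ & 6 & 14\,523\\
\hline
\end{tabular}
\caption{The graphs to be extended. The counts are sums of entries in
Appendix~1 of \cite{GoRa2}, and no proof above uses them.}
\label{tab:inputs}
\end{table}

We have not carried out this verification. That it must succeed is known to us
only through Theorem~\ref{thm:prior}(c).

\end{document}
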